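\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Triangular Form for Discrete Tomography:\\
A Short Proof of the Stolk--Batenburg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In discrete tomography, a function on a set of lattice points is studied
through its sums along lines in finitely many directions. Stolk and
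Batenburg proved that, over any commutative ring, the line sum map has a
free cokernel when the domain is $\Z^2$ or a finite convex set. Linear
dependencies are then the only obstruction to the consistency of line
sums. We give a short proof, which treats both cases at once and consists
of a telescoping sum and a comparison of leading terms. It produces
explicit bases for the kernel and the cokernel, and it only requires the
domain to be convex along the given directions. The splitting of the
dependencies into global and local ones can be read off from these bases.
\end{abstract}

\section{Introduction}

Discrete tomography asks what can be said about a function on a set of
lattice points when only its sums along the lines in a few directions are
known. For binary functions with given row and column sums, the existence
question was settled by Gale \cite{Gale} and Ryser \cite{Ryser}. For three
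or more directions it is NP-hard \cite{GGP}. Hajdu and Tijdeman
\cite{HT01} found that an algebraic structure emerges once arbitrary
integer values are allowed: on a rectangle, the functions with vanishing
line sums are generated by the translates of one product of binomials.
They later extended this description to finite convex sets \cite{HT13}.

Line sums cannot be prescribed at will. For instance, their total is the
same in every direction. Linear relations of this kind are called
\emph{dependencies}. The main theorem of Stolk and Batenburg \cite{SB}
says that the cokernel of the line sum map is free of finite rank, over
every commutative ring, if the domain is $\Z^2$ or a finite convex set. It
also determines the kernel and, for $\Z^2$, the rank of the cokernel. As a
consequence, prescribed line sums can be realised exactly when they
satisfy all dependencies, much as in the theorem of Helgason and Ludwig
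\cite{Helgason,Ludwig} on the Radon transform. Stolk and Batenburg go on to
split the dependencies on a sufficiently large convex set into global and
local ones.

The proof in \cite{SB} has three stages. The case of $\Z^2$ rests on a
weak Chinese Remainder Theorem due to Lenstra, which yields a filtration
of the cokernel. Finite convex sets are reduced to this case by means of
Newton polygons and a comparison of ranks over $\Z$ and over all finite
prime fields. The splitting uses the conductor of a ring extension, the
Snake Lemma and an exhaustion of the plane by dilated polygons in general
position. The theory is developed further in Stolk's thesis \cite{Stolk}.
Van Dalen, Hajdu and Tijdeman \cite[Lemma 2.3]{DHT} sketch a short proof
of one of its results, namely that integer line sums with a real solution
have an integer solution. That argument removes points one at a time. It
takes the description of the kernel as an input and inspects the convex
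hull of the remaining points. The redundancy among line sums has also been
analysed by Van Dalen \cite{vD}, and by Hajdu and Tijdeman \cite{HT17},
who give a consistency criterion.

In this paper we replace the three stages by a single observation: the
line sum map is triangular, with diagonal entries $\pm1$, with respect to
a suitable family of functions. The kernel and the cokernel are then
obtained together, for finite and infinite domains and for all rings. No
earlier result is used. The statements of \cite{SB} are recovered, in
their original generality, as Theorems \ref{global}, \ref{convex} and
\ref{local} and Corollary \ref{consistency}.

Several ingredients are borrowed. The encoding by polynomials and the
product of binomials come from \cite{HT01}, and the formulation in terms
of cokernels from \cite{SB}. Correcting one direction at a time, by means
of functions that are invisible in the earlier directions, is the idea
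behind Newton interpolation. Keevash and Lim \cite[Section 1.1]{KL}
describe this procedure for line sums on $\Z^2$, on their way to
quantitative results. Our use of leading terms is division by a monic
polynomial. We claim no priority for the identification of redundant line
sums. Our contribution is the proof, and in particular the remark that
the procedure can be carried out inside the domain, where it proves the
whole theorem.

Section \ref{sec:definitions} fixes the notation, and Section
\ref{sec:triangular} contains the main argument. It is specialised to
$\Z^2$ in Section \ref{sec:global} and to finite convex sets in Section
\ref{sec:convex}. Section \ref{sec:local} compares the two cases.

\section{Definitions and notation}\label{sec:definitions}

Let $k$ be a non-zero commutative ring, and write $k^{(X)}$ for the free
$k$-module on a set $X$. Fix pairwise independent \emph{directions}
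$d_1,\ldots,d_t\in\Z^2\setminus\{0\}$, not necessarily primitive. A
\emph{line} in direction $d_i$ is a coset $x+\Z d_i$ with $x\in\Z^2$. For
$A\subset\Z^2$, let $\cL_i(A)$ be the set of such lines that meet $A$, and
let $\cL(A)$ be the disjoint union of the $\cL_i(A)$.

The modules of \emph{tables} and of \emph{potential line sums} are
$T(A)=k^{(A)}$ and $L(A)=k^{(\cL(A))}$. We regard tables as Laurent
polynomials in $k[\Z^2]$, writing $z^x$ for the basis element at $x$, so
that $z^xz^y=z^{x+y}$.

\begin{definition}
The \emph{line sum map} $\sigma_A:T(A)\to L(A)$ is the linear map sending
$z^x$ to the formal sum of the $t$ lines through $x$. A \emph{dependency}
is a linear map $L(A)\to k$ that vanishes on $\im\sigma_A$. The
dependencies form the module $\Dep(A)=\Hom_k(\cok\sigma_A,k)$.
\end{definition}

Every $\sigma_A$ is a restriction of $\sigma=\sigma_{\Z^2}$. Since $x$ and
$x+d_i$ lie on one line, all multiples of $z^{d_i}-1$ have zero line sums
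in direction $d_i$. Put
\[
D=\prod_{i=1}^t(z^{d_i}-1),\qquad \Delta=\sum_{i=1}^t[0,1]d_i\subset\R^2 .
\]
The polygon $\Delta$ is the convex hull of the points
$d_J=\sum_{j\in J}d_j$, for $J\subset\{1,\ldots,t\}$. Each of its corners
arises from only one $J$, so $\Delta$ is also the convex hull of the
support of $D$, which is the definition used in \cite{SB}.

Changing the sign of a direction preserves the lines, multiplies $D$ by a
unit and translates $\Delta$ by a lattice vector. We may therefore assume
that the arguments of $d_1,\ldots,d_t$ lie in $[0,\pi)$ and are
increasing. Define the \emph{height} $h_i(x)=\det(x,d_i)$ for $x\in\R^2$.
It is constant on each line in direction $d_i$, and
\begin{equation}\label{positive}
h_i(d_j)>0\qquad\text{for } j<i .
\end{equation}
Finally, put
\[
p_i=d_1+\cdots+d_{i-1},\qquad
w_i=h_i(p_i)=\sum_{j<i}|\det(d_j,d_i)| .
\]

\begin{definition}
A set $A\subset\Z^2$ is \emph{convex} if $A=H(A)\cap\Z^2$, where $H(A)$ is
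its convex hull. It is \emph{line-convex} if
$\{n\in\Z\mid x+nd_i\in A\}$ is an interval of integers, possibly empty or
infinite, for all $x\in\Z^2$ and all $i$.
\end{definition}

Convex sets are line-convex, and so are translates and intersections of
line-convex sets.

\section{The line sum map in triangular form}\label{sec:triangular}

Throughout this section, $A$ is a line-convex set, finite or infinite. For
$1\le i\le t+1$ put
\[
F_i=\prod_{j<i}(z^{d_j}-1),\qquad
A_i=\bigl\{x\in\Z^2 \bigm| x+d_J\in A
\text{ for all } J\subset\{1,\ldots,i-1\}\bigr\}.
\]
Thus $F_1=1$ and $F_{t+1}=D$, while $A_1=A$ and
$A_{i+1}=A_i\cap(A_i-d_i)$. Each $A_i$ is line-convex, and
$z^xF_i\in T(A)$ for $x\in A_i$.

Let $G$ be the disjoint union of $\cL_1(A_1),\ldots,\cL_t(A_t)$. For each
$\ell\in\cL_i(A_i)$, choose a point $x_\ell\in\ell\cap A_i$ and put
\[
g_\ell=z^{x_\ell}F_i .
\]

\begin{lemma}\label{span}
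The tables $g_\ell$ with $\ell\in G$ and $z^xD$ with $x\in A_{t+1}$
together span $T(A)$.
\end{lemma}
\begin{proof}
Let $K_i$ be the span of the $z^xF_i$ with $x\in A_i$. Let $i\le t$, let
$x\in A_i$, and let $\ell=x+\Z d_i$. All points of $\ell$ between $x_\ell$
and $x$ lie in $A_i$. If $y$ and $y+d_i$ are two of them, then
$y\in A_{i+1}$ and
\[
z^{y+d_i}F_i-z^yF_i=z^yF_{i+1}\in K_{i+1}.
\]
Summing these differences gives $z^xF_i-g_\ell\in K_{i+1}$. So $K_i$ lies
in the span of $K_{i+1}$ and the $g_\ell$. Since $K_1=T(A)$, the lemma
follows.
\end{proof}

We now single out a leading term of $\sigma(g_\ell)$. For any line $\ell$
in direction $d_i$, define
\[
\lambda(\ell)=
\begin{cases}
\ell+p_i&\text{if } h_i(\ell)\ge0,\\
\ell&\text{if } h_i(\ell)<0.
\end{cases}
\]
The map $\lambda:\cL(\Z^2)\to\cL(\Z^2)$ is injective, and the complement
of its image is
\[
S=\coprod_{i=1}^t\{m\in\cL_i(\Z^2)\mid 0\le h_i(m)<w_i\}.
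\]
For $\ell\in\cL_i(A_i)$ both $x_\ell$ and $x_\ell+p_i$ lie in $A$, so
$\lambda(G)\subset\cL(A)$. Put
\[
E(A)=\cL(A)\setminus\lambda(G).
\]

\begin{lemma}\label{basis}
The vectors $\sigma(g_\ell)$ with $\ell\in G$, together with the lines in
$E(A)$, form a basis of $L(A)$.
\end{lemma}
\begin{proof}
Let $c_i=(w_i-1)/2$. Define the \emph{size} of a line $m$ in direction
$d_i$ as the pair $(t-i,\,2|h_i(m)-c_i|)$ of non-negative integers, and
order the sizes lexicographically. We claim that, for $\ell\in G$,
\begin{equation}\label{leading}
\sigma(g_\ell)=\pm\lambda(\ell)+
(\text{a combination of lines in $\cL(A)$ of smaller size}).
\end{equation}
Let $\ell$ have direction $d_i$ and height $a$. The components of
$\sigma(g_\ell)$ in the directions $d_j$ with $j<i$ vanish, and the lines
in the directions $d_j$ with $j>i$ have smaller size. The component in
direction $d_i$ is
\[
\sum_{J\subset\{1,\ldots,i-1\}}\pm(\ell+d_J).
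\]
By \eqref{positive}, the term $\ell$ is the only one of minimal height
$a$, and $\ell+p_i$ is the only one of maximal height $a+w_i$. The
midpoint $a+w_i/2$ of these heights is greater than $c_i$ if $a\ge0$, and
less than $c_i$ if $a\le-1$. In both cases $\lambda(\ell)$ is the unique
term whose height is farthest from $c_i$. This proves \eqref{leading}.

Call $\lambda(\ell)$ the leading line of $\sigma(g_\ell)$, and let each
line in $E(A)$ be its own leading line. Then every line of $\cL(A)$ leads
exactly one member of our family. The sizes are well-ordered, so induction
on the size shows that the family spans $L(A)$. In a non-trivial linear
combination, a leading line of maximal size cannot cancel. Hence the
family is independent.
\end{proof}

\begin{theorem}\label{main}
Let $A\subset\Z^2$ be line-convex. Then the tables $z^xD$ with
$x\in A_{t+1}$ form a basis of $\ker\sigma_A$, and
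\[
L(A)=\im\sigma_A\oplus k^{(E(A))}.
\]
In particular, $\cok\sigma_A$ is free with basis $E(A)$.
\end{theorem}
\begin{proof}
By Lemma \ref{span}, every table on $A$ has the form
$f=\sum a_\ell g_\ell+\sum b_xz^xD$, and then
$\sigma(f)=\sum a_\ell\sigma(g_\ell)$. Lemma \ref{basis} gives the direct
sum. It also shows that $\sigma(f)=0$ only if all $a_\ell$ are zero, so
the $z^xD$ span the kernel. They are independent because multiplication by
each $z^{d_i}-1$ is injective: a table annihilated by it has period $d_i$
and finite support, so it is zero.
\end{proof}

In concrete terms, the sums along the lines outside $E(A)$ can be chosen
freely, with finitely many non-zero. They determine the remaining sums.

\begin{corollary}\label{consistency}
Let $A$ be line-convex. A vector in $L(A)$ is the vector of line sums of a
table on $A$ if and only if all dependencies vanish on it. If $E(A)$ is
finite, then $\Dep(A)$ is free of rank $\#E(A)$.
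\end{corollary}
\begin{proof}
The coordinate functions of $\cok\sigma_A$ with respect to the basis
$E(A)$ are dependencies, and their common kernel in $L(A)$ is
$\im\sigma_A$. If $E(A)$ is finite, they form the dual basis.
\end{proof}

\section{The global case}\label{sec:global}

For $A=\Z^2$ it only remains to count. The following result is
\cite[Theorem 4.2]{SB}.

\begin{theorem}\label{global}
We have $\ker\sigma_{\Z^2}=D\,k[\Z^2]$. The module $\cok\sigma_{\Z^2}$ is
free with basis $S$, and its rank is
\[
\sum_{1\le j<i\le t}|\det(d_j,d_i)| .
\]
\end{theorem}
\begin{proof}
Here all $A_i$ equal $\Z^2$, so $E(\Z^2)=S$ and Theorem \ref{main}
applies. Let $n$ be the greatest common divisor of the coordinates of
$d_i$. The heights of the lines in direction $d_i$ are the multiples of
$n$, and each is taken by $n$ lines. As $w_i$ is a multiple of $n$, the
set $S$ contains exactly $w_i$ lines in direction $d_i$.
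\end{proof}

For example, take the directions $(1,0)$, $(1,1)$, $(0,1)$, $(-1,1)$
studied in \cite{HT01}. Then $(w_1,\ldots,w_4)=(0,1,2,4)$. In coordinates
$(u,v)$, the set $S$ consists of the diagonal $u=v$, the columns $u=0,1$
and the anti-diagonals $u+v=0,1,2,3$. These seven lines account for the
seven dependencies found there.

\begin{remark}
The recurrence for the coefficients of a dependency $r\in\Dep(\Z^2)$, given
in \cite[Theorem 5.2]{SB}, needs no further theory. The table
$z^x\prod_{j\ne i}(z^{d_j}-1)$ has zero line sums in all directions except
$d_i$. Applying $r$ to its line sums gives
\[
\sum_{J\subset\{1,\ldots,t\}\setminus\{i\}}(-1)^{\#J}\,r(\ell+d_J)=0
\qquad\text{for all }\ell\in\cL_i(\Z^2).
\]
If $d_i$ is primitive, the lines are labelled by their heights. This is
then a linear recurrence, independent of $r$, whose extreme coefficients
are $\pm1$ because $h_i(d_j)\ne0$ for $j\ne i$.
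\end{remark}

\section{Finite, convex domains}\label{sec:convex}

The next result is \cite[Theorem 8.3]{SB}.

\begin{theorem}\label{convex}
For a finite convex set $A\subset\Z^2$, the modules $\ker\sigma_A$ and
$\cok\sigma_A$ are free, and their ranks are finite and independent of
$k$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} they have bases indexed by $A_{t+1}$ and $E(A)$.
These sets are finite, and their definitions do not involve $k$.
\end{proof}

For convex $A$, the set $A_{t+1}$ consists of the $x\in\Z^2$ with
$x+\Delta\subset H(A)$, so we obtain the usual basis of the kernel.
Corollary \ref{consistency}, applied to $\Z^2$ and to finite convex sets,
gives the consistency conditions of \cite[Corollaries 4.3 and 8.4]{SB}.

As an example, let $d_1=(1,1)$, $d_2=(1,2)$ and
$A=\{0,1,2\}\times\{0,1,2,3\}$. All lines of $\cL_1(A)$ lie in
$\lambda(G)$. In the second direction we have $h_2(u,v)=2u-v$ and $w_2=1$.
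The lines meeting $A$ have heights $-3,\ldots,4$, and those meeting
$A_2=\{0,1\}\times\{0,1,2\}$ have heights $-2,\ldots,2$. So $E(A)$ consists
of the lines of heights $-3$, $0$ and $4$. The line of height $0$ is the
only element of $S$. The other two pass through the corners $(0,3)$ and
$(2,0)$ of $A$, and give rise to dependencies that do not exist on $\Z^2$.

\section{Local and global dependencies}\label{sec:local}

We first exhibit domains on which no such extra lines occur.

\begin{lemma}\label{rounded}
Let $C\subset\R^2$ be a convex set containing $0$, and let
$B=(C+\Delta)\cap\Z^2$. Then $E(B)=S$.
\end{lemma}
\begin{proof}
Fix $i$. We use the following fact: if $X\subset\R^2$ and a line $\ell$ in
direction $d_i$ has its height in $h_i(X)$, then $\ell$ meets
$X+[0,1]d_i$. Indeed, the points of $\ell$ are spaced $d_i$ apart along a
real line that passes through a point of $X$.

Write $C+\Delta=P+Q+[0,1]d_i$, where
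\[
P=\sum_{j<i}[0,1]d_j,\qquad Q=C+\sum_{j>i}[0,1]d_j .
\]
Then $h_i(P)=[0,w_i]$, and $I=h_i(Q)$ is an interval containing $0$. Taking
$X=P+Q$, we see that $\cL_i(B)$ consists of the lines with height in
$I+[0,w_i]$. It therefore contains all lines of $S$ in direction $d_i$,
and these are not in the image of $\lambda$.

Any other $m\in\cL_i(B)$ equals $\lambda(\ell)$ for some line $\ell$. Write
$h_i(m)=a+b$ with $a\in I$ and $0\le b\le w_i$. If $h_i(m)\ge w_i$, then
$h_i(\ell)=h_i(m)-w_i$ lies in $[0,a]$. If $h_i(m)<0$, then
$h_i(\ell)=h_i(m)$ lies in $[a,0]$. Either way $h_i(\ell)\in I$, so $\ell$
contains a point $y\in Q+[0,1]d_i$. Since $y+P\subset C+\Delta$, we have
$y\in B_i$. Thus $\ell\in\cL_i(B_i)$ and $m\notin E(B)$.
\end{proof}

Let $A$ be finite and convex. Following \cite{SB}, its \emph{rounded part}
$A'$ is the set of lattice points covered by the translates $x+\Delta$,
with $x\in\Z^2$, that lie in $H(A)$. One calls $A$ \emph{rounded} if
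$A=A'\neq\emptyset$. The \emph{relative line sum map}
\[
\sigma_{A/A'}:k^{(A\setminus A')}\longrightarrow
k^{(\cL(A)\setminus\cL(A'))}
\]
records the sums along the lines that miss $A'$. As
$\sigma(T(A'))\subset L(A')$, we have
\[
\cok\sigma_{A/A'}=L(A)\big/\bigl(\im\sigma_A+L(A')\bigr).
\]
The following theorem combines \cite[Theorems 9.2 and 9.3]{SB}.

\begin{theorem}\label{local}
Let $A$ be finite and convex, with $A'\ne\emptyset$. Then the natural map
\[
\cok\sigma_A\longrightarrow\cok\sigma_{\Z^2}\oplus\cok\sigma_{A/A'}
\]
is an isomorphism, and hence
\[
\Dep(A)\cong\Dep(\Z^2)\oplus\Hom_k(\cok\sigma_{A/A'},k).
\]
If $A$ is rounded, the second summands vanish.
\end{theorem}
\begin{proof}
After a lattice translation we may assume that $\Delta\subset H(A)$. The
set $C=\{x\in\R^2\mid x+\Delta\subset H(A)\}$ is convex and contains $0$,
and the convex set $B=(C+\Delta)\cap\Z^2$ satisfies
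\[
\Delta\cap\Z^2\subset A'\subset B\subset A .
\]
Lemma \ref{rounded}, applied to $\{0\}$, gives $S\subset\cL(A')$. Applied
to $C$ and combined with Theorem \ref{main}, it gives
\[
L(A')\subset L(B)\subset\im\sigma_A+k^{(S)}.
\]
So the image $M$ of $L(A')$ in $\cok\sigma_A$ is spanned by $S$. Since $S$
is a basis of $\cok\sigma_{\Z^2}$, the natural map
$\cok\sigma_A\to\cok\sigma_{\Z^2}$ restricts to an isomorphism on $M$. Its
kernel is therefore a complement of $M$, and so maps isomorphically onto
$(\cok\sigma_A)/M=\cok\sigma_{A/A'}$. This proves the first assertion, and
the second follows by dualising. If $A=A'$, then $\cok\sigma_{A/A'}=0$.
\end{proof}

\begin{remark}
The set $B$ is introduced because $A'$ need not be convex. Take the
directions $(1,0)$ and $(0,1)$, so that $\Delta$ is the unit square, and
let $A$ consist of the lattice points in the convex hull of $\Delta$ and
$(3,2)+\Delta$. Then $A'$ consists of two $2\times2$ blocks with no row or
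column in common. Its cokernel has rank $2$, while the global cokernel has
rank $1$. The proof of Theorem 9.3 in the arXiv version of \cite{SB}
identifies these two cokernels. The argument above avoids that step and
shows that the statement holds regardless.
\end{remark}

\section{Conclusions}

The theorem of Stolk and Batenburg follows from two elementary facts.
Lemma \ref{span} reduces every table, modulo translates of $D$, to a
combination of the tables $g_\ell$. Lemma \ref{basis} shows that the line
sums of the $g_\ell$ have distinct leading lines with coefficients $\pm1$.
The lines that are left over form a basis of the cokernel (Theorem
\ref{main}). This gives the global case (Theorem \ref{global}), the finite
convex case (Theorem \ref{convex}) and the consistency conditions
(Corollary \ref{consistency}), the last of these for every line-convex
domain. Convexity in the plane is needed only in Section \ref{sec:local},
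where a computation with intervals separates the local dependencies from
the global ones.

\end{document}
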